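# Epsilon cycles by stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi attached to an $\ell$-adic sheaf on a smooth variety a cycle on the cotangent bundle that computes local and global epsilon factors modulo roots of unity. We give a short proof of his Milnor, pull-back and product formulas in their full generality, that is, over the perfection of any finitely generated field, in any characteristic.

## 1. Introduction

Call a field *arithmetic* if it is the perfection of a finitely generated field. Fix an arithmetic field $k$ and a prime $\ell$ invertible in $k$. Put
$$\Theta_k=\operatorname{Hom}_{\rm cont}(G_k,\overline{\mathbb Q}_\ell),\qquad \lambda=\log\chi_{\rm cyc}.$$
The $\ell$-adic logarithm identifies $\Theta_k$ with $\operatorname{Hom}_{\rm cont}(G_k,\overline{\mathbb Z}_\ell^\times)\otimes\mathbb Q$, the group of characters modulo roots of unity. For finite $k$ this group is $\overline{\mathbb Z}_\ell^\times\otimes\mathbb Q$, by evaluation at geometric Frobenius.

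For a complex $V$ of Galois representations, put $\operatorname{ld}V=\sum(-1)^i\log\det H^i(V\otimes\mathbb Q)$. If $V$ lives on a punctured henselian neighbourhood of a point of a curve, with local coordinate $x$, put $e(V)=\log\varepsilon_0(V,dx)$. The definition of $e$ in characteristic $0$ is recalled in §2.

Let $X$ be smooth of pure dimension $n$, and let $C\subset T^*X$ be closed, conical and of pure dimension $n$, with components $C_a$.

- A pair $X\xleftarrow{h}W\xrightarrow{f}Y$ of maps of smooth varieties is *$C$-transversal* at a point if there $h^*\xi=f^*\beta$, with $\xi\in C$ and $\beta\in T^*Y$, forces $\xi=0$ and $\beta=0$. This is an open condition. Taking $Y$ to be a point defines $C$-transversality of $h$.
- If $h$ is étale and $Y$ is a curve, the points where transversality fails are the *characteristic points* of $f$. A closed point $u$ is *at most isolated* if a punctured neighbourhood of it contains none. The intersection multiplicities $(C_a,df)_u$ are then defined.
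- If $W$ has pure dimension $m$, a $C$-transversal $h$ is *properly* $C$-transversal when $W\times_XC$ has pure dimension $m$. The map $dh:W\times_XC\to T^*W$ is finite, with image $h^\circ C$. One defines $h^![C_a]$ as $(-1)^{n-m}dh_*$ of the Gysin pull-back of $[C_a]$ to $W\times_XT^*X$.

**Theorem 1** (Takeuchi [T1]). *Let $X$ be smooth of finite type and pure dimension $n$ over $k$, and let $F\in D^b_c(X,\overline{\mathbb Z}_\ell)$.*

1. *There is a unique $\Theta_k$-linear combination $\mathcal E(F)$ of the components of the singular support $SS(F)$ with the following property. For every étale $U\to X$, every map $f$ from $U$ to a smooth curve, and every at most isolated characteristic point $u$,*
$$-e(R\Phi_f(F)_u)\circ\operatorname{tr}_{k(u)/k}=[k(u):k]\,(\mathcal E(F),df)_u,$$
*where $\operatorname{tr}$ is the transfer.*
2. *If $h:W\to X$ is properly $SS(F)$-transversal and $\dim W=m$, then*
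$$\mathcal E(h^*F)=h^!\big(\mathcal E(F)+\tfrac{n-m}{2}\,\lambda\cdot CC(F)\big).$$
3. *If $X$ is projective, then $\operatorname{ld}R\Gamma(X_{\bar k},F)=(\mathcal E(F),T^*_XX)$.*

### Previous work

For curves, (3) follows from Laumon's product formula [La], extended to perfect fields of characteristic $p$ by Yasuda and Guignard (see [G1]). The analogue of Theorem 1 for the characteristic cycle $CC(F)$ is due to Saito and Beilinson [Sa], [Be]. Abe [Ab] and Saito–Xiong–Yang [SXY] have since given other approaches to $CC$, and Guignard [G2] has a product formula of a different kind in higher dimension.

To my knowledge, the only proof of Theorem 1 is Takeuchi's. It obtains (1) from the continuity theorem of the companion paper [T2] and Saito's theory of flat functions. It obtains (2) from the étale Thom–Sebastiani theorem and the Radon transform. It obtains (3) from a theory of epsilon classes, Radon inversion, and the corresponding results for $CC$.

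### What is new

The theorem is Takeuchi's. The proof is new, and it uses none of the tools listed in the previous paragraph.

- The coefficients of the cycle are given by an explicit formula at generic points. Part (1) then follows from one conservation law, which we prove directly.
- Part (2) follows from Lagrange multipliers. The same identity forces the half Tate twist, so no Gauss sum is evaluated in characteristic $p$, and $p=2$ is not a special case.
- Part (3) follows from one general pencil and one Chern class identity.

We treat rank and determinant together. So Saito's three formulas for $CC(F)$ over these fields, apart from integrality, are outputs of the proof.

Several ideas are borrowed. Lemma 5 adapts Fu's stationary phase lemma [Fu, Lemma 2.1]. Putting the twisted nearby cycles in a lisse family is the idea of [T2]. Universal families of functions are used as in Deligne's programme, carried out in [Sa]. The Lagrange multiplier step is a form of the Cayley trick. The reduction to positive characteristic is in the spirit of [BBD, §6] and [T1].

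## 2. Results used

A complex $F$ is defined over the ring of integers $\mathcal O$ of a finite extension of $\mathbb Q_\ell$, with uniformizer $\varpi$. We handle it through its reductions $F_r=F\otimes^L\mathcal O/\varpi^r$. All direct images below have finite cohomological dimension, so they commute with reduction. We apply results on torsion sheaves to the $F_r$ and pass to the limit on stalks. Singular support and universal local acyclicity (ULA) are those of $F_1$; ULA then holds for all $F_r$.

**(SS) Singular support** [Be, §§1–2]. The set $SS(F)$ has pure dimension $n$ and commutes with field extension. Let $C\supset SS(F)$. If $(h,f)$ is $C$-transversal, then $f$ is ULA relative to $h^*F$. If $h$ is $C$-transversal, then $SS(h^*F)\subset h^\circ C$. For a closed immersion $i$, we have $SS(i_*F)\subset (di)^{-1}C$.

**(LD) Local direct images** [Or, 6.1], [Sa, 2.8, 2.9]. Let $\pi:Y\to T$ be of finite type, with $T$ noetherian. Suppose $\pi$ is ULA relative to $K$ outside a closed subset $Z$ that is quasi-finite over $T$. For a geometric point $y$, let $N$ be the derived direct image of $K$ under the map of strict localizations $Y_{(y)}\to T_{(\pi y)}$.

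(i) $N$ is constructible and commutes with every base change on $T$.

(ii) If a geometric point $\tau'$ of $T_{(\pi y)}$ specializes to $\tau$, restriction gives an isomorphism
$$\operatorname{Cone}(N_\tau\to N_{\tau'})\simeq\bigoplus_{z\in Z_{(y)}\times\tau}\operatorname{Cone}\big(K_z\to R\Gamma(Y_{(z)}\times_{T_{(\tau)}}\tau',K)\big).$$

In particular $N$ is lisse off the image of $Z_{(y)}$. At a rational point we use henselizations, which retains the Galois action.

**(F) Local Fourier transform** [La, 1.3.1.2, 2.4.2–2.4.3, 3.5.1.1], [G1, 11.8]. In characteristic $p$, let $\mathcal L$ be the Artin–Schreier sheaf $\mathcal L_\psi(xt)$, extended by zero to $\mathbb A^1_x\times\mathbb P^1_t$. The projection to $\mathbb P^1$ is ULA relative to $\mathcal L$.

Let $V$ be a local Galois representation at $x=0$, with extension by zero $V_!$. The nearby cycles of $V_!\otimes\mathcal L$ at $(0,\infty)$ are $\mathscr F(V)[-1]$, where $\mathscr F(V)$ has rank $\operatorname{dimtot}V$. The character $\varepsilon_0(V,dx)$ is the value of $\det\mathscr F(V)$ at a uniformizer, in the sense of local class field theory. This evaluation is multiplicative and is the identity on unramified characters.

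**(P) The projective line** [La, 2.2.1.2, 3.2.1.1], [G1, 11.1]. In characteristic $p$, let $G$ be a complex on $\mathbb P^1$, lisse near $\infty$, with rational singular points $x$ and vanishing cycles $\Phi_x$. Then
$$\chi(G)=2\operatorname{rk}G_\infty-\sum_x\operatorname{dimtot}\Phi_x,\qquad 
\operatorname{ld}R\Gamma(G)=2\operatorname{ld}G_\infty-\lambda\operatorname{rk}G_\infty-\sum_x e(\Phi_x).$$
These are the Grothendieck–Ogg–Shafarevich formula and the product formula for the form $dx$.

**(J) Tame factors.** For a character $\chi$ of $\mu_d\subset\mathbb F_q$, put
$$g(\chi)=-\sum_{a\neq0}\chi(a^{(q-1)/d})^{-1}\psi(\operatorname{Tr}a).$$
Suppose $V$ is a tame local representation over $\mathbb F_q$ whose inertia eigencharacters $\chi_i$ factor through $\mu_d$. Its semisimplification is a sum of unramified twists of Kummer characters, so [La, 2.5.3.1, 3.5.1.1] gives
$$e(V)(\mathrm{Frob})=\operatorname{ld}V(\mathrm{Frob})+\sum_i\log g(\chi_i).$$

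By Weil [We], the numbers $g(\chi)^d$ are the Frobenius values of an $\ell$-adic character of $\pi_1(\operatorname{Spec}\mathbb Z[\mu_d,1/d\ell])$. Let $\gamma(\chi)$ be $1/d$ times its logarithm. In characteristic $0$, inertia acts quasi-unipotently, and Takeuchi's *definition* reads
$$e(V)=\operatorname{ld}V+\sum_i\gamma(\chi_i)$$
after adjoining $\mu_d$. This determines $e(V)$, since restriction to a finite extension is injective on $\Theta_k$. Here $\operatorname{ld}V$ is unramified by Lemma 2 below.

Other standard results are cited where they are used.

## 3. Rank and determinant together

**Lemma 2.** (a) *Let $K$ be a henselian discretely valued field. Suppose that $\ell$ is invertible in its residue field $\kappa$ and that $\lambda\ne0$ on $G_\kappa$. Then every continuous homomorphism $\theta:G_K\to\overline{\mathbb Q}_\ell$ is unramified.*

(b) *If $\kappa$ is arithmetic of characteristic $p>0$, then $\Theta_\kappa=\overline{\mathbb Q}_\ell\,\lambda$.*

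*Proof.* (a) On inertia, $\theta$ factors through $\mathbb Z_\ell(1)$. It is invariant under conjugation, so there it is killed by $\chi_{\rm cyc}(g)-1$ for all $g$. Hence it vanishes on inertia.

(b) Write $\kappa$ as the perfected function field of a smooth geometrically connected variety $Y/\mathbb F_q$. By (a) and purity of the branch locus, any $\theta\in\Theta_\kappa$ factors through $\pi_1(Y)$. The image of the geometric fundamental group in $\pi_1(Y)^{\rm ab}$ is an extension of a finite group by a pro-$p$ group [De, 1.3.1]. So $\theta$ factors through $G_{\mathbb F_q}=\hat{\mathbb Z}$. ∎

Put $\Theta=\varinjlim\Theta_{k'}$, the limit over finite extensions $k'/k$. Make $A=\mathbb Q\oplus\Theta$ a $\mathbb Q$-algebra by declaring $\Theta^2=0$. The class
$$[V]=(\operatorname{rk}V,\operatorname{ld}V)\in A$$
is additive in triangles and multiplicative in tensor products. Put $L=[\mathbb Z_\ell(-1)]$ and $L^s=(1,-s\lambda)$ for $s\in\mathbb Q$. Then
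$$1+L=2L^{1/2}.\tag{3.1}$$
In characteristic $p$, Lemma 2(b) shows that all arithmetic fields have the same ring $A$.

We now work geometrically. All objects are defined over a finite extension of $k$, which we enlarge freely so that the points under discussion are rational and the components are geometrically irreducible. For a function $f$ and an at most isolated characteristic point $u$, put
$$\mu(F,f,u)=-(\operatorname{dimtot}\Phi,\ e(\Phi))\in A,\qquad \Phi=R\Phi_f(F)_u.$$

**Theorem 3.** *Let $C\supset SS(F)$ be closed, conical and of pure dimension $n$.*

1. *There is a unique cycle $\mathbf E(F)=\sum\alpha_a[C_a]$, with $\alpha_a\in A$, such that $\mu(F,f,u)=(\mathbf E(F),df)_u$ for all functions $f$ on étale $X$-schemes and all at most isolated $C$-characteristic points $u$.*
2. *If $h:W\to X$ is properly $C$-transversal, then $\mathbf E(h^*F)=L^{(m-n)/2}\,h^!\mathbf E(F)$.*
3. *If $X$ is projective, then $[R\Gamma(X_{\bar k},F)]=(\mathbf E(F),T^*_XX)$.*

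By uniqueness, $\mathbf E(F)$ does not depend on $C$. Its $\mathbb Q$-component is $CC(F)$, since it satisfies the Milnor formula that defines $CC(F)$.

*Theorem 3 implies Theorem 1.* Sending $\theta\in\Theta_{k'}$ to $\theta\circ\operatorname{tr}_{k'/k}/[k':k]$ defines a $G_k$-invariant projection $\Theta\to\Theta_k$. Apply it to the $\Theta$-component of $\mathbf E(F)$. By uniqueness, conjugate components have conjugate coefficients in $\mathbf E(F)$. So the resulting cycle is Galois invariant, and descends to a cycle $\mathcal E(F)$ over $k$.

The three formulas project to those of Theorem 1. For a map to a general curve, compose with any local coordinate. Uniqueness over $k$ follows from the next lemma. ∎

**Lemma 4.** *Let $X$ be affine and let $(u,\xi)$ be a closed point of $C$. There is a function $f$ with $df(u)=\xi$ for which $u$ is an isolated characteristic point.*

*Proof.* Choose $f_0$ with $df_0(u)=\xi$. Choose a finite-dimensional space $S_0\subset\mathfrak m_u^2$ whose differentials span the cotangent space at each point other than $u$. The pairs $(x,s)$ with $x\ne u$ and $d(f_0+s)(x)\in C$ form a variety of dimension at most $\dim S_0$. Its fibre over a general $s$ is finite. Take $f=f_0+s$. ∎

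If $(u,\xi)$ lies on $C_a$ and on no other component, we call $(f,u)$ a *test* for $C_a$. A test determines $\alpha_a$, because $(C_a,df)_u>0$. This proves uniqueness in Theorem 3.

**In §§4–7 the characteristic is $p>0$.**

## 4. Stationary phase and conservation

For a function $f$ on a variety $U$, consider the complex
$$K_f=F\otimes(f\times1)^*\mathcal L\quad\text{on }U\times\mathbb P^1.$$
Let $M(F,f,u)$ be its nearby cycles at $(u,\infty)$ for the projection to $\mathbb P^1$. By Lemma 2(a), it has a class $[M(F,f,u)]\in A$. This class is unchanged by extension of the arithmetic ground field.

**Lemma 5.** (a) *Let $U$ be a scheme of finite type over a variety $S$. If $f:U\to\mathbb A^1_S$ is ULA relative to $F$, then $U\times\mathbb P^1\to S\times\mathbb P^1$ is ULA relative to $K_f$.*

(b) *If $f:U\to\mathbb A^1$ is ULA relative to $F$ off $u$, then $[M(F,f,u)]=\mu(F,f,u)$.*

*Proof.* In (b), take $S$ to be a point. Make any base change $T\to S\times\mathbb P^1$. Let $y$ be a geometric point of $U_T$, with image $x$ in $\mathbb A^1_T$. Let $N$ be the local direct image of $F$ at $y$ under $U_T\to\mathbb A^1_T$. Let $\tau$ be a geometric point of the corresponding strict localization of $T$.

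If $\tau$ does not lie over $\infty$, then $\mathcal L$ is lisse over $\tau$. Base change (LD)(i) and the projection formula give
$$R\Gamma\big((U_T)_{(y)}\times\tau,\ K_f\big)=R\Gamma\big((\mathbb A^1_T)_{(x)}\times\tau,\ N\otimes\mathcal L\big).\tag{4.1}$$

(a) Here $N$ is constant with value $F_y$. By (F), the right side of (4.1) is $F_y\otimes\mathcal L_x=(K_f)_y$, as required. If $\tau$ lies over $\infty$, then so does $y$, and both the stalk and the cohomology vanish.

(b) Subtracting a constant from $f$ twists $M$ by a character of finite order, so assume $f(u)=0$. Take $y=(u,\infty)$ and $\tau$ generic. By (LD)(i), $N$ is pulled back from the localization of $\mathbb A^1$ at $0$. There it fits in a triangle $F_u\to N\to\Phi_!$, with $\Phi=R\Phi_f(F)_u$. By (F), the first term contributes zero to (4.1), and the last contributes $\mathscr F(\Phi)[-1]$.

By Lemma 2(a), a power of $\det\mathscr F(\Phi)$ is unramified. So (F) gives $[\mathscr F(\Phi)]=(\operatorname{dimtot}\Phi,e(\Phi))$. ∎

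We may therefore define $\mu=[M]$ for arbitrary $(F,f,u)$. It obeys three rules.

- **(M1)** It is étale local and additive in $F$. The complex $M$ vanishes where $f$ is ULA.
- **(M2)** If $\pi$ is proper, then $\mu(R\pi_*G,f,u)=\sum_{\pi(v)=u}\mu(G,f\pi,v)$, provided $M(G,f\pi,v)=0$ for all but finitely many $v$ over $u$.
- **(M3)** $\mu(F\boxtimes G,\ f\oplus g,\ (u,v))=\mu(F,f,u)\,\mu(G,g,v)$.

The vanishing in (M1) is Lemma 5(a). Rule (M2) is proper base change. Rule (M3) follows from $\mathcal L_\psi(t(f+g))=\mathcal L_\psi(tf)\otimes\mathcal L_\psi(tg)$, because nearby cycles over a trait commute with external products [Il, 4.7].

Now let $X$ be affine. Let $S\subset\mathcal O(X)$ be a finite-dimensional subspace, viewed as an affine space, and put
$$Z=\{(x,s)\in X\times S: ds(x)\in C\}.$$

**Proposition 6** (conservation). *Let $u$ be an isolated characteristic point of $f\in S$. Let $\bar\eta$ be an algebraically closed generic point of $S_{(f)}$, and $f_{\bar\eta}$ the corresponding function. Then*
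$$\mu(F,f,u)=\sum_{z\in Z_{(u,f)}\times_{S_{(f)}}\bar\eta}\mu(F,f_{\bar\eta},z).$$

Each term on the right is computed over the perfected residue field of $Z$ at $z$. That field is arithmetic, so the term lies in $A$.

*Proof.* Work in a neighbourhood of $(u,f)$ in which $Z$ is quasi-finite over $S$. By (SS), the map $(x,s)\mapsto(s(x),s)$ is ULA relative to $F$ off $Z$. Let $K$ be the twisted complex on $X\times S\times\mathbb P^1$ attached to this universal function.

The projection to $S\times\mathbb P^1$ is ULA relative to $K$ off $Z\times\mathbb P^1$, by Lemma 5(a). It is also ULA where $t\ne\infty$, because there $\mathcal L$ is lisse and $X\to\operatorname{Spec}k$ is ULA relative to $F$. So (LD) applies, with exceptional set $Z\times\{\infty\}$.

Let $T$ be the henselization of $S\times\mathbb P^1$ at $(f,\infty)$, and let $D\subset T$ be the divisor $t=\infty$. The local direct image $N$ of $K$ at $(u,f,\infty)$ is zero on $D$ and lisse on $T\setminus D$. By Lemma 2(a), $\operatorname{ld}N$ is unramified along $D$. By purity it factors through $\pi_1(T)=G_k$. Thus $N$ has a single class $[N]\in A$, which we compute in two ways.

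By (LD)(i), the restriction of $N$ to the punctured trait $s=f$ is $M(F,f,u)$.

Next apply (LD)(ii), with $\tau$ generic in $D$ and $\tau'$ generic in $T$. Since $N_\tau$ and the $K_z$ vanish, we get
$$N_{\tau'}\simeq\bigoplus_zM(F,f_{\bar\eta},z).$$
This is equivariant for the open subgroup of the decomposition group of $D$ that fixes every $z$. As $\lambda\ne0$ on that subgroup, the classes in $A$ agree. ∎

## 5. The Milnor formula

Keep $X$ affine, and take $S$ large enough that its differentials generate $\Omega^1_X$. Then $d:X\times S\to T^*X$ is a surjection of vector bundles. So the components $Z_a=d^{-1}(C_a)$ of $Z$ are integral, of dimension $\dim S$.

If $Z_a$ dominates $S$, let $z_a$ be its generic point and $q_a$ its inseparable degree over $S$. Define
$$\boxed{\ \alpha_a=\mu(F,f_{\bar\eta},z_a)/q_a.\ }$$
Otherwise put $\alpha_a=0$.

Let $u$ be an isolated characteristic point of $f\in S$, and let $b_a$ be the number of points of $(Z_a)_{(u,f)}$ over $\bar\eta$. Proposition 6 says that
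$$\mu(F,f,u)=\sum_a b_aq_a\alpha_a.$$

We claim that $b_aq_a=(C_a,df)_u$. Since $d$ is smooth, $(C_a,df)_u$ is the intersection multiplicity of $Z_a$ with $X\times\{f\}$ at $(u,f)$. The strict local ring of $Z_a$ at this point is a finite module over the regular ring $\mathcal O^{\rm sh}_{S,f}$. By Serre's Tor formula, the multiplicity is the Euler characteristic of the derived closed fibre of this module. A finite free resolution shows that this equals its generic rank, which is $b_aq_a$.

So $\sum\alpha_a[C_a]$ satisfies the Milnor formula for all $f\in S$. (At a non-characteristic point both sides vanish.) Once $S$ contains a test for each component, enlarging $S$ does not change this cycle. It therefore satisfies the formula for every function on $X$.

These cycles are compatible with étale maps $X'\to X$ of affine schemes. Indeed, by Lemma 4 each component of $C|_{X'}$ has a test pulled back from $X$, and both sides of the Milnor formula are étale local. Hence the cycles glue on an arbitrary $X$, and the formula holds on all étale $X$-schemes. This proves Theorem 3(1). ∎

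## 6. The pull-back formula

### Projections

Choose $d\in\{2,3\}$ prime to $p$. For the constant sheaf on $\mathbb A^1$, put
$$\nu=\mu(\overline{\mathbb Z}_\ell,x^d,0)/(d-1).$$
The vanishing cycles of $x^d$ are tame of rank $d-1$ and lie in degree $0$. So the $\mathbb Q$-component of $\nu$ is $-1$.

If $f$ is a test for $C_a$, then $f\oplus x^d$ is a test for $C_a\times0$, where $0$ denotes the zero section. Its intersection multiplicity is $d-1$ times that of $f$. By (M3) and induction, the projection $\mathrm{pr}:X\times\mathbb A^c\to X$ satisfies
$$\mathbf E(\mathrm{pr}^*F)=\nu^c\,\mathbf E(F)\times0=(-\nu)^c\,\mathrm{pr}^!\mathbf E(F).\tag{6.1}$$

### Immersions

Let $h:W\to X$ be a properly $C$-transversal immersion of codimension $c$. Working locally, write $W=g^{-1}(0)$ with $g:X\to\mathbb A^c$ smooth. Let $f$ be a function on $X$, and let $w$ be an isolated $h^\circ C$-characteristic point of $f|_W$. Consider the Lagrange function
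$$\varphi(x,y)=f(x)+y\cdot g(x)\quad\text{on }X\times\mathbb A^c.$$
Its characteristic points for $C\times0$ are given by $g(x)=0$ and $df+y\cdot dg\in C$. They lie over characteristic points of $f|_W$. Only finitely many lie over $w$, because $dh$ is finite on $C|_W$.

**Lemma 7.** $\displaystyle\sum_y\mu(\mathrm{pr}^*F,\varphi,(w,y))=L^c\,\mu(h^*F,f|_W,w).$

*Proof.* Put
$$Y=\{(x,z,[y_0:y])\in X\times\mathbb A^1\times\mathbb P^c:\ y_0z=y\cdot g(x)\},$$
with projections $\pi:Y\to X\times\mathbb A^1$ and $\rho:Y\to X$. The chart $y_0=1$ is $X\times\mathbb A^c$, and on it $f+z=\varphi$. We compute $\mu(R\pi_*\rho^*F,\ f+z,\ (w,0))$ in two ways.

At a point $(w,0,[0:y])$, the variety $Y$ is smooth, with tangent space defined by $y\cdot dg=0$. Suppose that $\rho^*\xi=b\,d(f+z)$ there, with $\xi\in C$. Evaluating on $\partial_z$ gives $b=0$. Then $\xi$ vanishes on $T_wW$, so $\xi=0$ by transversality of $h$. Thus $(\rho,f+z)$ is $C$-transversal at these points. By (M1) and (M2), we obtain the left side of the lemma.

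On the other hand, the fibres of $\pi$ are $\mathbb P^c$ over $W\times\{0\}$ and hyperplanes elsewhere. The powers of the hyperplane class and the projection formula give a triangle
$$\bigoplus_{i=0}^{c-1}(F\boxtimes\overline{\mathbb Z}_\ell)(-i)[-2i]\longrightarrow R\pi_*\rho^*F\longrightarrow (h^*F)_{W\times\{0\}}(-c)[-2c].$$
The function $f+z$ has no characteristic point for the first term. The last term gives the right side of the lemma. ∎

The intersection numbers satisfy the matching identity
$$\sum_y(C_a\times0,d\varphi)_{(w,y)}=(-1)^c\big(h^![C_a],d(f|_W)\big)_w.\tag{6.2}$$
To see this, note that $d\varphi=(df+y\cdot dg,\ g)$. So the left side is the degree over $w$ of the Gysin pull-back of $[C_a]$ along
$$W\times\mathbb A^c\to T^*X,\qquad (x,y)\mapsto df(x)+y\cdot dg(x).$$
This map identifies $W\times\mathbb A^c$ with the inverse image of the section $d(f|_W)$ under $dh:T^*X|_W\to T^*W$. So (6.2) is the projection formula for $dh$, which is finite on $C|_W$.

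Apply the Milnor formula to both sides of Lemma 7, with $f|_W$ running through tests. By (6.1) and (6.2),
$$L^c\,\mathbf E(h^*F)=(-\nu)^c\,h^!\mathbf E(F).\tag{6.3}$$

### The constant $\nu$

On a point, $M(F,0)=F$, so $\mathbf E(F)=[F]$. Take $h:\{0\}\to\mathbb A^1$ and $F=\overline{\mathbb Z}_\ell$ in (6.3). This gives $L=\nu^2$. Since the $\mathbb Q$-component of $\nu$ is $-1$, it follows that
$$\nu=-L^{1/2}.$$

Now (6.1) and (6.3) are Theorem 3(2) for projections and immersions. A general $h$ is its graph $W\to W\times X$ followed by the projection to $X$. The graph is properly $(0\times C)$-transversal, the projection is étale locally $\mathbb A^m\times X\to X$, and $h^!$ is the composite of the two pull-backs. This proves Theorem 3(2). ∎

## 7. The product formula

Let $i:X\to P=\mathbb P^N$ be a closed immersion. The cycle $[(di)^{-1}C_a]$ meets a section of $T^*P$ with the same multiplicities as $[C_a]$ meets the restricted section of $T^*X$. By (M2) and uniqueness, $\mathbf E(i_*F)=\sum\alpha_a[(di)^{-1}C_a]$. The same remark applied to the zero section reduces Theorem 3(3) to $X=P=\mathbb P^n$.

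We use induction on $n$. The case $n=0$ was noted above, so let $n\geq1$.

### A general pencil

Let $Q=\mathbb P(T^*P)\subset P\times P^\vee$ be the variety of pairs consisting of a point and a hyperplane through it. The subset $\mathbb P(C)\subset Q$ has dimension at most $n-1$.

Choose linear subspaces $P=P_0\supset P_1\supset P_2$, with inclusions $\iota_c:P_c\to P$ of codimension $c$. (For $n=1$, $P_2$ is empty.) The hyperplanes containing $P_2$ form a line $\mathbb P^1\subset P^\vee$, on which we take $P_1$ as the point $\infty$. Its inverse image $\tilde P\subset Q$ is the blow-up of $P$ along $P_2$. Write $\pi:\tilde P\to P$ and $f:\tilde P\to\mathbb P^1$ for the projections.

The map $f$ is smooth and its fibres are the hyperplanes of the pencil. So $(\pi,f)$ fails to be $C$-transversal exactly on $\tilde P\cap\mathbb P(C)$.

The group $\mathrm{PGL}_{n+1}$ acts transitively on $P$ and on $Q$, so general translates meet properly [Kl]. In $Q$, the subvariety $\tilde P$ has codimension $n-1$, while $\pi^{-1}(P_2)$ and $f^{-1}(\infty)$ have codimension $n$. For a general choice, therefore:

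- $\tilde P\cap\mathbb P(C)$ is finite and avoids $\pi^{-1}(P_2)$ and $f^{-1}(\infty)$;
- $C|_{P_c}$ has pure dimension $n-c$.

These two conditions imply that $\iota_1$ and $\iota_2$ are properly $C$-transversal.

Put $\delta_c=[R\Gamma(P_{c,\bar k},F)]$ and $G=Rf_*\pi^*F$. Then $G$ is lisse near $\infty$, with $[G_\infty]=\delta_1$. The blow-up formula gives $[R\Gamma(G)]=\delta_0+L\delta_2$. By (P), (M2) and the Milnor formula,
$$\delta_0+L\delta_2=(1+L)\delta_1+\sum_a\alpha_a\,\big(\mathbb P(C_a)\cdot\tilde P\big)_Q.\tag{7.1}$$
Here the local multiplicities of $\mathbb P(C_a)\cdot\tilde P$ are the numbers $(C_a,df)_u$. This holds because near each characteristic point, $df$ lifts the inclusion $\tilde P\subset Q$ through the smooth map $T^*P\setminus0\to Q$.

### A Chern class identity

Let $B$ be a component of $C$, and put $I_c(B)=(\iota_c^![B],T^*_{P_c}P_c)$. We claim that
$$I_0(B)-2I_1(B)+I_2(B)=\big(\mathbb P(B)\cdot\tilde P\big)_Q.\tag{7.2}$$

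Let $\bar B=\mathbb P(B\oplus1)$ be the projective completion of the cone $B$. Let $\zeta$ be the class of $\mathcal O(1)$ on it, and $H$ the hyperplane class of $P$. The restriction of $[\bar B]$ to $P_c$ has class $H^c\cap[\bar B]$. By transversality, $d\iota_c$ extends to a finite map $\bar B|_{P_c}\to\mathbb P(T^*P_c\oplus1)$ preserving $\mathcal O(1)$. The total Chern class of $T^*P_c$ is $(1-H)^{n+1-c}$. So the formula for intersection with the zero section [Ful, Proposition 3.3] gives
$$I_c(B)=\int_{\bar B}\frac{(-H)^c(1-H)^{n+1-c}}{1-\zeta}.$$

Since $(1-H)^2+2H(1-H)+H^2=1$, the left side of (7.2) equals
$$\int_{\bar B}\frac{(1-H)^{n-1}}{1-\zeta}=\int_{\bar B}\zeta(\zeta-H)^{n-1}=\int_{\mathbb P(B)}(\zeta-H)^{n-1}.$$
By the Euler sequence, $\zeta-H$ is the pull-back to $Q$ of the hyperplane class of $P^\vee$. So $(\zeta-H)^{n-1}=[\tilde P]$, which proves (7.2).

### The induction step

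Put $I_c=\sum_a\alpha_aI_c(C_a)$. The induction hypothesis and the pull-back formula give $\delta_1=L^{-1/2}I_1$ and $\delta_2=L^{-1}I_2$. By (3.1) and (7.2), equation (7.1) becomes
$$\delta_0+I_2=2I_1+(I_0-2I_1+I_2).$$
Hence $\delta_0=I_0$. This proves Theorem 3 in characteristic $p$. ∎

## 8. Characteristic zero

Define $\mathbf E(F)$ by imposing the Milnor formula on one test for each component. We check each identity of Theorem 3 at Frobenius elements. The complex $F$ need not extend over a finitely generated ring, so we specialize it by nearby cycles.

### Spreading out

A given identity involves finitely many varieties, maps, components and triples $(U,f,u)$. We include the chosen tests among the triples. Normalize $f(u)=0$, and shrink $U$ so that $f$ has no other characteristic point. Enlarge $k$ so that all these data are defined over it, and so that it contains the roots of unity needed in (J).

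Spread out the data, together with the torsion complex $F_1$, over an integral scheme $S$ that is smooth over $\mathbb Z[1/\ell]$ and has function field $k$. Write $\mathcal F_1$ for the extension of $F_1$. After shrinking $S$, we may assume the following.

- The schemes $X$, $W$ and $f^{-1}(0)$ are ULA over $S$ relative to the pull-backs of $\mathcal F_1$. This is Deligne's generic local acyclicity [SGA4½, Th. finitude, 2.13].
- The singular support of $\mathcal F_1$ on each fibre $X_s$ lies in $C_s$, and each $f:U\to\mathbb A^1_S$ is ULA off the section $u$. Indeed, over a dense open subset of $S$ the relative singular support exists, restricts to the singular support on each fibre, and makes transversal maps ULA [HY, Theorems 5.2, 5.3, Lemma 4.7].
- The components stay geometrically integral and distinct on all fibres. The transversality conditions persist, and all the intersection multiplicities involved are constant. The orders of the characters in (J) are invertible on $S$.

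### Specialization

Let $s\in S$ be a closed point, with residue field $\mathbb F_q$ of characteristic $p$. Write $\hat{\mathcal O}_{S,s}=\mathbb Z_q[[x_1,\dots,x_b]]$, where $\mathbb Z_q$ is the Witt ring and the $x_i\in\mathcal O_{S,s}$ form a transcendence basis of $k$. Send the $x_i$ to algebraically independent elements of $p\mathbb Z_q$. This embeds $k$ in $\mathbb Z_q[1/p]$, and gives a discrete valuation of $k$ centred at $s$ with residue field $\mathbb F_q$.

Extend the valuation to $\bar k$, with valuation ring $\bar R$. Choose an element $\sigma$ of the decomposition group lifting geometric Frobenius. The fixed ring $R=\bar R^\sigma$ is henselian, with residue field $\mathbb F_q$ and strict henselization $\bar R$.

Let $j$ be the inclusion of the generic fibre in $X_R$, and put $\tilde F_r=Rj_*F_r$. Local acyclicity gives $\tilde F_1=\mathcal F_1|_{X_R}$. Each $\tilde F_r$ is an iterated extension of $\tilde F_1$, and the $\tilde F_r$ are compatible under reduction. Their special fibres therefore define an object $F_s\in D^b_c(X_s,\mathcal O)$ with $SS(F_s)\subset C_s$.

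**Lemma 8.** (a) $(h^*F)_s=h_s^*F_s$.

(b) *If $X$ is projective, then $R\Gamma(X_{\bar k},F)\simeq R\Gamma(X_{\bar s},F_s)$, with $\sigma$ acting as Frobenius.*

(c) $\mu(F,f,u)(\sigma)=\mu(F_s,f_s,u_s)(\mathrm{Frob})$ *in* $\mathbb Q\oplus\overline{\mathbb Q}_\ell$.

*Proof.* (a) The base change map $h^*Rj_*F_r\to Rj_*h^*F_r$ is an isomorphism for $r=1$, by local acyclicity. So it is one for all $r$.

(b) This is proper base change for $\tilde F_r$ over $\bar R$.

(c) Let $T$ be the henselization of $\mathbb A^1_R$ at the origin of the special fibre, and let $D\subset T$ be the zero section. Let $N_r$ be the local direct image of $\tilde F_r$ under $f$ at $u_s$.

The conclusions of (LD) hold for $N_1$, by base change from $S$, with the section $u$ as exceptional set. They assert constructibility and the invertibility of natural maps, so they pass to extensions, and hold for every $N_r$. Put
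$$\Phi_r=\operatorname{Cone}\big((\tilde F_r)_{u_s}\to N_r\big).$$
This complex is lisse on $T\setminus D$. It vanishes on $D$, by base change and because $f^{-1}(0)$ is ULA over $R$.

By (LD)(i), the system $(\Phi_r)$ restricts on the punctured special fibre to $R\Phi_{f_s}(F_s)_{u_s}$. By (LD)(ii), it restricts on the punctured henselization at the generic point of $D$ to $R\Phi_f(F)_u$.

The ring $\bar R$ is a filtered union of discrete valuation rings, and the generic point of $D$ has characteristic $0$. So Abhyankar's lemma [SGA1, XIII, 5.3] gives
$$\pi_1(T\setminus D)=\hat{\mathbb Z}^{(p')}(1)\rtimes\overline{\langle\sigma\rangle},$$
which is the tame Galois group of $\mathbb F_q((x))$. The cohomology of both complexes of vanishing cycles thus comes from the same representations of this group. They are tame, with the same ranks and inertia eigencharacters, and $\operatorname{ld}$ takes the same value at $\sigma$ and at Frobenius. The two formulas in (J) now give (c). ∎

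### Conclusion

Apply Lemma 8(c) to the tests. It shows that $\mathbf E(F)(\sigma)$ and $\mathbf E(F_s)(\mathrm{Frob})$ have the same coefficients. The same holds for $h^*F$. Also $\lambda(\sigma)=\lambda(\mathrm{Frob})$.

By Lemma 8 and Theorem 3 over $\mathbb F_q$, the identity under consideration holds after evaluation at $\sigma$. By Chebotarev's theorem, the conjugates of the elements $\sigma$ are dense in $G_k$ as $s$ varies. So the identity holds in $A$. This proves Theorem 3, and hence Theorem 1, in all characteristics. ∎

## References

[Ab] T. Abe, *Ramification theory from homotopical point of view, I*, arXiv:2206.02401.

[Be] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[Fu] L. Fu, *A Thom–Sebastiani theorem in characteristic p*, arXiv:1105.5210.

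[Ful] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[G1] Q. Guignard, *Geometric local ε-factors*, arXiv:1902.06523.

[G2] Q. Guignard, *Geometric local ε-factors in higher dimensions*, arXiv:1908.05888.

[HY] H. Hu, E. Yang, *Relative singular support and the semi-continuity of characteristic cycles for étale sheaves*, Selecta Math. 24 (2018).

[Il] L. Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994).

[Kl] S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974).

[La] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

[Or] F. Orgogozo, *Modifications et cycles proches sur une base générale*, Int. Math. Res. Not. (2006).

[Sa] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. 207 (2017).

[SXY] T. Saito, J. Xiong, E. Yang, *Singular supports, characteristic cycles, and microlocalization of constructible sheaves*, arXiv:2609.06625.

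[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.

[SGA4½] P. Deligne, *Cohomologie étale*, Lecture Notes in Math. 569.

[T1] D. Takeuchi, *Characteristic epsilon cycles of ℓ-adic sheaves on varieties*, arXiv:1911.02269.

[T2] D. Takeuchi, *On continuity of local epsilon factors of ℓ-adic sheaves*, arXiv:2003.06931.

[We] A. Weil, *Jacobi sums as "Grössencharaktere"*, Trans. Amer. Math. Soc. 73 (1952).
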